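\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}

\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\fK}{\mathfrak{K}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\HS}{\mathrm{HS}}

\begin{document}

\title{Sharp Universality for Random Tensors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Gurau's universality theorem states that an invariant random tensor of rank $D\ge3$ has a Gaussian large $N$ limit if its cumulants are properly uniformly bounded. We first replace this hypothesis by a necessary and sufficient one. All trace invariants, connected or not, have Gaussian asymptotics if and only if the covariance converges and every higher cumulant is negligible on an explicit scale determined by its colored graph. This scale is always larger than Gurau's bound, and it is attained by probability measures with a non-Gaussian limit.

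We then remove the hypothesis for Gaussian measures perturbed by a convex polynomial potential. We prove that these measures are properly uniformly bounded, whatever the degree of the interactions and the size of the couplings. This was known for quartic interactions at small coupling. Convexity cannot be replaced by positivity of the potential.
\end{abstract}

\section{Introduction}

A universality theorem raises two questions: whether its hypothesis is the right one, and which natural laws satisfy it. For random matrices, an invariant potential generically changes the large $N$ limit. Tensors of higher rank are more rigid. Gurau \cite{Gur} expanded the cumulants of an invariant random tensor on colored graphs. He proved that if the coefficients obey a bound depending only on the numbers of vertices and of connected components, called proper uniform boundedness, then the limit is Gaussian. In this paper we address both questions for this theorem.

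On the first question, the closest work concerns tensorial free cumulants. Collins, Gurau and Lionni \cite{CGL} define them as limits of the same coefficients, assuming that the correlations of the trace invariants scale as those of a Gaussian tensor. Under this assumption Buc-d'Alch\'e and Lionni \cite{BL} obtain the limit formulae for all graphs and invert them for connected graphs. Disconnected graphs are delicate because multi-trace Gaussian expectations do not factorize in general, as shown by Gurau, Joos and Sudakov \cite{GJS}.

On the second question, Appendix A of \cite{Gur} proposes that proper uniform boundedness should hold for stable (convex) polynomial perturbations of the Gaussian measure. It has been proved for quartic interactions at small coupling, by the loop vertex expansion \cite{Gur,Gur13,DGR}. For higher degree the Gaussian limit is understood order by order in the couplings \cite{BGR,Bon,Smi}, while the constructive bounds of \cite{LR} are not uniform in $N$. We refer to \cite{Smi} for a recent account.

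Our first theorem is an exact criterion for a Gaussian limit. It needs no scaling assumption, its hypothesis is weaker than that of \cite{Gur} for every graph with at least four vertices, and its conclusion includes the multi-trace invariants. The proof is short because it passes through the moments of the entries, where only a triangle inequality and a subadditivity property are needed. The use of distances between permutations is taken from \cite{CGL,BL}, and under their scaling assumption the connected part of the criterion is close to their formulae.

Our second theorem proves proper uniform boundedness for all convex polynomial potentials, at all couplings. It uses no expansion in graphs. We write cumulants as derivatives of a Langevin dynamics with respect to a source, in the spirit of \cite{HS}. Convexity and Langevin dynamics are standard tools for matrix models \cite{GMS,GS,JNP}, as is the use of concentration and invariance to bound operator norms \cite{Jek}. The main new step is an operator norm bound on the {\it derivatives} of the dynamics which requires no small parameter. It is combined with sources which count the connected components of a graph.

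In section \ref{sec:not} we fix the notation and state the theorems. Section \ref{sec:tens} proves the criterion and section \ref{sec:pert} treats the perturbed Gaussian measures. Appendix \ref{sec:opt} constructs the measures which show that the criterion is sharp.

Some limitations should be noted. The criterion is equivalent to convergence of {\it all} invariants. For convergence of the connected ones alone, which is the notion used in \cite{Gur}, it is sufficient, and it is necessary under a proviso which we show cannot be dropped. We give an example of a nonnegative potential for which universality fails, but we do not classify the non-convex potentials, nor do we discuss Borel summability.

\section{Notation and Main Theorems}\label{sec:not}

We fix $D\ge3$ and set $\hbar=N^{1-D}$. A tensor is an element $T$ of $E=(\mathbb C^N)^{\otimes D}$, with entries $T_{\vec n}$, $\vec n=(n^1,\dots,n^D)$, and $|T|^2=\sum_{\vec n}|T_{\vec n}|^2$. The group $U(N)^D$ acts on $E$, one factor on each index.

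A {\bf $D$-colored graph} of order $k=k(\cB)$ is a tuple of permutations $\cB=(\sigma_1,\dots,\sigma_D)\in S_k^D$. It has $k$ white and $k$ black vertices, and an edge of color $c$ joins the white vertex $s$ to the black vertex $\sigma_c(s)$. We write $C(\cB)$ for its number of connected components, and $\cB^{(2)}$ for the dipole, the only graph of order one. The associated {\bf trace invariant} is
\[
\Tr_\cB(T)=\sum_{n,\bar n}\delta^\cB_{n\bar n}\prod_{s=1}^kT_{\vec n_s}\bar T_{\vec{\bar n}_s}\;,\qquad
\delta^\cB_{n\bar n}=\prod_{c=1}^D\prod_{s=1}^k\delta_{n^c_s\,\bar n^c_{\sigma_c(s)}}\;.
\]

\begin{definition}[\cite{Gur}]
A sequence of laws $\mu_N$ on $E$ with finite moments is {\bf trace invariant} if the cumulants with unequal numbers of $T$ and $\bar T$ vanish and
\begin{equation}\label{eq:cum}
\kappa\bigl(T_{\vec n_1},\dots,T_{\vec n_k},\bar T_{\vec{\bar n}_1},\dots,\bar T_{\vec{\bar n}_k}\bigr)=\sum_{\cB\in S_k^D}\fK(\cB)\,\delta^\cB_{n\bar n}\;.
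\end{equation}
Its {\bf covariance} is $K_N=\hbar^{-1}\fK(\cB^{(2)})=N^{-1}\E|T|^2$. It is {\bf properly uniformly bounded} if $K_N$ converges and, for every graph of order $k\ge2$,
\begin{equation}\label{eq:pub}
\fK(\cB)=O\bigl(N^{-(D-1)(2k-1)+1-C(\cB)}\bigr)\;.
\end{equation}
\end{definition}

By Schur--Weyl duality, every $U(N)^D$-invariant law with finite moments is trace invariant. For $N\ge k$, the choice $n^c_s=s$, $\bar n^c_s=\sigma_c^{-1}(s)$ isolates one term in \eqref{eq:cum}. Thus $\fK(\cB)$ is itself the joint cumulant of $2k$ entries, and it does not depend on the labeling of the vertices.

Let $|\sigma|$ be $k$ minus the number of cycles of $\sigma\in S_k$. Then $d(\cB,\cB')=\sum_c|\sigma_c\sigma_c'^{-1}|$ is a distance on $S_k^D$. We identify a pairing $\eta\in S_k$ with the graph $(\eta,\dots,\eta)$, a union of dipoles, and set
\[
\ell(\cB)=\min_{\eta\in S_k}d(\cB,\eta)\;,\qquad R(\cB)=\#\{\eta:\ d(\cB,\eta)=\ell(\cB)\}\;.
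\]
The Gaussian tensor of covariance $g$ has independent centered complex Gaussian entries of variance $g\hbar$. By Wick's theorem its expectation of $\Tr_\cB$ is $g^k\sum_\eta N^{k-d(\cB,\eta)}\sim g^kR(\cB)N^{k-\ell(\cB)}$. For connected $\cB$, the convergence order of \cite{Gur} is $\ell(\cB)-k+1$. We will use the following fact from \cite[\S4.3.1]{Gur}: a connected graph has $\ell(\cB)\ge k-1$, with equality exactly for the {\it melonic} graphs, and in that case $R(\cB)=1$.

We define the rescaled expectations and cumulants
\[
x_N(\cB)=N^{\ell(\cB)-k}\,\E\,\Tr_\cB(T)\;,\qquad z_N(\cB)=N^{(D-1)k+\ell(\cB)}\,\fK(\cB)\;.
\]

\begin{definition}
The tensor converges {\bf in distribution} to the Gaussian tensor of covariance $g\ge0$ if $x_N(\cB)\to g^{k(\cB)}R(\cB)$ for every connected $\cB$. It converges {\bf in all moments} if this holds for every $\cB$.
\end{definition}

Theorem 2 of \cite{Gur} states that proper uniform boundedness implies convergence in distribution. Our first result is the following.

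\begin{theorem}[Main Theorem: Sharp Universality]\label{thm:main}
Let $\mu_N$ be trace invariant.
\begin{enumerate}
\item[(a)] $x_N(\cB)$ has a finite limit for every $\cB$ if and only if $z_N(\cB)$ has a finite limit for every $\cB$. The two families of limits determine each other.
\item[(b)] The tensor converges in all moments to the Gaussian tensor of covariance $g$ if and only if $K_N\to g$ and every graph of order $k\ge2$ satisfies
\begin{equation}\label{eq:crit}
\fK(\cB)=o\bigl(N^{-(D-1)k-\ell(\cB)}\bigr)\;.
\end{equation}
\item[(c)] If \eqref{eq:crit} holds for the disconnected graphs, the conditions in (b) are also equivalent to convergence in distribution.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:unif}
If $K_N\to g$ and $\fK(\cB)=o(N^{-(D-1)(2k-1)+1})$ for every graph of order $k\ge2$, then the tensor converges in all moments to the Gaussian tensor of covariance $g$.
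\end{corollary}

The scale in the corollary already exceeds that of \eqref{eq:pub} by a factor $N^{C(\cB)}$. The gain in \eqref{eq:crit} can be much larger: it is $N^{(D-2)(k-1)}$ for a connected melonic graph and $N^{D(k-1)}$ for a union of $k$ dipoles. Since averaging over $U(N)^D$ leaves $x_N$ unchanged, the theorem gives a criterion for any random tensor with finite moments, in terms of the cumulants of its averaged law.

Our second result concerns the perturbed Gaussian measures
\begin{equation}\label{eq:gibbs}
d\mu_N=\frac1{Z_N}\,e^{-N^{D-1}S(T)}\,dT\,d\bar T\;,\qquad S=\sum_{\cH}t_\cH\Tr_\cH\;.
\end{equation}
Here the sum runs over finitely many connected graphs, the dipole included, the $t_\cH$ do not depend on $N$, and $S$ is real valued.

\begin{theorem}[Universality for Convex Potentials]\label{thm:convex}
Assume that for some $m>0$ the function $S-\frac m2|T|^2$ is convex on $E$ for every $N$. Then $\mu_N$ is properly uniformly bounded. The tensor converges in all moments to the Gaussian tensor whose covariance $g$ is the unique positive solution of
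\begin{equation}\label{eq:g}
\sum_{\cH\ \mathrm{melonic}}k(\cH)\,t_\cH\,g^{k(\cH)}=1\;.
\end{equation}
\end{theorem}

The hypothesis holds for $S=|T|^2+V$ with $V$ convex. For a nonempty proper subset $I$ of the colors, let $T_I$ be $T$ viewed as an $N^{|I|}\times N^{D-|I|}$ matrix. Then $\tr(T_IT_I^\dagger)^p$ is a connected invariant, and it is convex because it is a power of a Schatten norm. The theorem therefore covers
\[
S=|T|^2+\sum_{I,p}t_{I,p}\,\tr(T_IT_I^\dagger)^p\;,\qquad t_{I,p}\ge0\ \text{arbitrary}\;.
\]
This family contains the connected quartic interactions, and melonic and non-melonic interactions of every degree. For one quartic melonic interaction, \eqref{eq:g} reads $g+2\lambda g^2=1$, in agreement with \cite{Gur}. Equation \eqref{eq:g} is the one predicted by perturbation theory \cite{BGR}.

\section{Random Tensors}\label{sec:tens}

\subsection{Colored graphs}

\begin{lemma}\label{lem:ell}
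\begin{enumerate}
\item[(i)] $\ell(\cB)\le d(\cB,\cB')+\ell(\cB')$ for graphs of the same order.
\item[(ii)] $\ell(\cB\sqcup\cB')\le\ell(\cB)+\ell(\cB')$.
\item[(iii)] $\ell(\cB)\le(D-1)(k-1)-1$ for every graph of order $k\ge2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) is the triangle inequality. For (ii), take the union of two minimizing pairings. For (iii), if some $\sigma_c\sigma_1^{-1}$ with $c\ge2$ is not a $k$-cycle, the pairing $\eta=\sigma_1$ gives the bound. Otherwise take $\eta=\tau\sigma_1$ with $\tau$ a transposition. Multiplication by $\tau$ splits any $k$-cycle, so $d(\cB,\eta)=1+(D-1)(k-2)$. This is enough because $D\ge3$.
\end{proof}

The inequality (ii) can be strict, which is the failure of factorization found in \cite{GJS}. We will never need equality.

\subsection{Proof of Theorem \ref{thm:main}}

The moments of the entries have an expansion like \eqref{eq:cum}, with coefficients $\fM(\cB)$. A product of operators $\delta$ on disjoint sets of vertices is the operator of the disjoint union. Hence the relation between moments and cumulants reads
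\[
\fM(\cB)=\sum_\pi\prod_{b\in\pi}\fK(\cB_b)\;,
\]
where $\pi$ runs over the partitions of the set of connected components of $\cB$, and $\cB_b$ is the union of the components in the block $b$. Set $y_N(\cB)=N^{(D-1)k+\ell(\cB)}\fM(\cB)$. Then
\begin{equation}\label{eq:yz}
y_N(\cB)=\sum_\pi N^{\ell(\cB)-\sum_b\ell(\cB_b)}\prod_{b\in\pi}z_N(\cB_b)\;.
\end{equation}
Moreover $\sum_{n,\bar n}\delta^\cB_{n\bar n}\delta^{\cB'}_{n\bar n}=N^{Dk-d(\cB,\cB')}$, so that
\begin{equation}\label{eq:xy}
x_N(\cB)=\sum_{\cB'\in S_k^D}A_N(\cB,\cB')\,y_N(\cB')\;,\qquad A_N(\cB,\cB')=N^{\ell(\cB)-\ell(\cB')-d(\cB,\cB')}\;.
\end{equation}

(a) By Lemma \ref{lem:ell}(i), the matrix $A_N$ converges to a matrix $A$ with entries $0$ and $1$. Its diagonal entries are $1$, and an off-diagonal entry $A(\cB,\cB')$ can be nonzero only if $\ell(\cB)>\ell(\cB')$. Thus $A$ is unitriangular, and $A_N^{-1}\to A^{-1}$. At each order, $x_N$ therefore converges if and only if $y_N$ does, and the limits satisfy $x=Ay$.

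By Lemma \ref{lem:ell}(ii), the coefficients in \eqref{eq:yz} converge as well. The one-block partition contributes $z_N(\cB)$, and the other partitions involve only graphs of smaller order. By induction on the order, all the $y_N(\cB)$ converge if and only if all the $z_N(\cB)$ do, and the limits determine each other.

(b) For the Gaussian tensor of covariance $g$, the limit of $x_N$ is $g^kR$, while $z_N$ equals $g$ on the dipole and $0$ on the other graphs. Since $z_N(\cB^{(2)})=K_N$, the claim follows from (a).

(c) Assume convergence in distribution. At order one it gives $K_N\to g$. Let $k\ge2$ and suppose that \eqref{eq:crit} holds at the orders $2,\dots,k-1$. Let $y^g$ be the Gaussian value of $y_N$, equal to $g^k$ on unions of dipoles and to $0$ on the other graphs. By \eqref{eq:yz}, $y_N=y^g+z_N+o(1)$ at order $k$. As $A_Ny^g\to g^kR$, equation \eqref{eq:xy} gives $(A_Nz_N)(\cB)\to0$ for every connected $\cB$. The terms with $\cB'$ disconnected tend to zero by assumption. The principal submatrix of $A_N$ on the connected graphs has a unitriangular limit, so $z_N(\cB)\to0$ for the connected graphs of order $k$ too. The converse is contained in (b). \qed

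\bigskip

Corollary \ref{cor:unif} follows from (b) and Lemma \ref{lem:ell}(iii). The proof of the theorem also applies for $D=2$. There $\ell=k-C$, and for connected graphs the scales in \eqref{eq:pub} and \eqref{eq:crit} coincide. This is why properly uniformly bounded matrices need not have a Gaussian limit.

\section{Perturbed Gaussian Measures}\label{sec:pert}

We regard $E$ as a real Euclidean space, with $\langle A,A'\rangle=\mathrm{Re}\sum A_{\vec n}\bar A'_{\vec n}$. Under the hypothesis of Theorem \ref{thm:convex} we have $\nabla^2S\ge m$ and $\nabla S(0)=0$. We write $a\lesssim b$ if $a/b$ is bounded by a constant independent of $N$.

\subsection{Operator norms}

Let $\|A\|=\max_I\|A_I\|_{\op}$, where $I$ runs over the nonempty proper sets of colors. Then $\|A\|\le|A|$, and by transposition the maximum may be restricted to $|I|\le D/2$. The next lemma adapts an argument of Mingo and Speicher \cite{MS}.

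\begin{lemma}\label{lem:graph}
Place a tensor $A_v$ at each vertex of a connected colored graph $\cH$ and contract the indices along the edges. For any two distinct vertices $u,w$, the result has modulus at most $|A_u|\,|A_w|\prod_{v\ne u,w}\|A_v\|$.
\end{lemma}

\begin{proof}
For the dipole this is the Cauchy--Schwarz inequality. In general, two edges at a vertex lie on a common bicolored cycle, so $\cH$ has no cut vertex. Add an edge $uw$. In a $2$-connected graph with an edge $uw$, the vertices can be ordered from $u$ to $w$ so that every other vertex has both an earlier and a later neighbor \cite{LEC}. Contract the tensors of $\cH$ in this order, starting from $A_u$. At an intermediate vertex $v$ one applies $(A_v)_I\otimes1$, where $I$ is the set of colors of the edges going to later vertices. This set is nonempty and proper, so the Euclidean norm is multiplied by at most $\|A_v\|$. At $w$ one uses the Cauchy--Schwarz inequality.
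\end{proof}

Let $\nabla^{j+1}S(X)[A_1,\dots,A_j]\in E$ be the derivative of $\nabla S$ in the directions $A_1,\dots,A_j$. Its scalar product with $A_0$ is a finite sum of contractions as in the lemma. Choosing for $u,w$ the vertices which carry $A_0,A_1$, we get, for $j\ge1$,
\begin{equation}\label{eq:der}
\bigl|\nabla^{j+1}S(X)[A_1,\dots,A_j]\bigr|\lesssim(1+\|X\|)^{\deg S}\,|A_1|\prod_{i=2}^j\|A_i\|\;.
\end{equation}

\subsection{Test tensors}

Fix $k\ge2$, take $N\ge2k$, and let $M=\lfloor N/2k\rfloor\ge N/4k$. Label $Mk$ of the basis vectors of $\mathbb C^N$ as $e_{(i,s)}$, with $i\in\mathbb Z_M$ and $1\le s\le k$, and let $F$ be their span. For $\vec s\in\{1,\dots,k\}^D$ set
\[
\xi_{\vec s}=\sum_{i\in\mathbb Z_M}e_{(i,s^1)}\otimes\dots\otimes e_{(i,s^D)}\;,\qquad|\xi_{\vec s}|\le\sqrt N\;.
\]
We call the $\xi_{\vec s}$ and $\mathrm i\,\xi_{\vec s}$ {\bf test tensors}. Let $\Gamma\subset U(N)^D$ be the subgroup which fixes all of them.

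\begin{lemma}\label{lem:sym}
If the law of a square integrable random tensor $Y$ is $\Gamma$-invariant, then $\|\E\,Y_IY_I^\dagger\|_{\op}\le M^{-1}\E|Y|^2$ for every nonempty proper $I$.
\end{lemma}

\begin{proof}
The positive matrix $\E\,Y_IY_I^\dagger$ has trace $\E|Y|^2$ and commutes with the action of $\Gamma$ on the colors in $I$. It suffices to show that its eigenvalues have multiplicity at least $M$. Choose $c\in I$ and $c'\notin I$.

The group $\Gamma$ contains $U(F^\perp)$ acting on the color $c$. So the matrix preserves the two subspaces in which the factor of color $c$ lies in $F^\perp$ and in $F$. On the first, the multiplicities are multiples of $\dim F^\perp\ge N/2\ge M$.

Let $\omega=e^{2\pi\mathrm i/M}$. The group $\Gamma$ also contains the shift $e_{(i,s)}\mapsto e_{(i+1,s)}$ acting on all colors, and the element multiplying $e_{(i,s)}$ by $\omega^i$ in the color $c$ and by $\omega^{-i}$ in the color $c'$ (both act as the identity on $F^\perp$). On the second subspace these two operators commute up to the factor $\omega$. They preserve each eigenspace, and taking determinants shows that its dimension is a multiple of $M$.
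\end{proof}

\subsection{The Langevin dynamics}

Fix test tensors $\xi_1,\dots,\xi_n$. For $\epsilon\in[-1,1]^n$ let $J=\sum_a\epsilon_a\xi_a$, and consider
\[
X_t=\int_0^t\bigl(J-\nabla S(X_s)\bigr)\,ds+\sqrt{2\hbar}\,W_t\;,
\]
where $W$ is a standard Brownian motion in $E$. For each continuous path $W$ this is an ordinary differential equation for $X-\sqrt{2\hbar}W$. By convexity it has a global solution, which is smooth in $\epsilon$ and in the path. The invariant law is $d\mu^J\propto e^{\langle J,T\rangle/\hbar}d\mu_N$. Two solutions driven by the same noise approach each other at rate $e^{-mt}$, hence
\begin{equation}\label{eq:mean}
\lim_{t\to\infty}\E X_t=\int T\,d\mu^J\;.
\end{equation}

For $\alpha\subseteq\{1,\dots,n\}$ let $Y_\alpha=(\prod_{a\in\alpha}\partial_{\epsilon_a})X$, so that $Y_\emptyset=X$. The law of $Y_\alpha(t)$ is $\Gamma$-invariant, because $\Gamma$ preserves $S$, the $\xi_a$ and the law of $W$. For a functional $\Phi$ of the path, let $\cD\Phi$ be the linear map sending $h\in L^2([0,t];E)$ to the derivative $\cD_h\Phi$ of $\Phi$ in the direction $\int_0^\cdot h$.

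We will use the Maurey--Pisier form of the Gaussian Poincar\'e inequality \cite[Theorem 2.2]{Pis}, in its standard extension to Wiener space. If $p\ge2$ and $\Phi$ is a $C^1$ functional with values in a Euclidean space, such that $|\Phi|$ and the Hilbert--Schmidt norm $|\cD\Phi|_{\HS}$ are in $L^p$, then
\begin{equation}\label{eq:poinc}
\E|\Phi-\E\Phi|^p\le C_p\,\E|\cD\Phi|_{\HS}^p\;,
\end{equation}
where $C_p$ depends only on $p$. For a nonnegative process $Z$ we write $[Z]_p=\sup_{t,\epsilon}(\E Z_t^p)^{1/p}$.

\begin{lemma}\label{lem:key}
For every $\alpha$ and every $p\ge2$,
\[
\bigl[\,|Y_\alpha|\,\bigr]_p\lesssim\sqrt N\;,\qquad\bigl[\,\|\cD Y_\alpha\|_{\op}\bigr]_p\lesssim\sqrt\hbar\;,\qquad\bigl[\,\|Y_\alpha\|\,\bigr]_p\lesssim1\;.
\]
\end{lemma}

\begin{proof}
We argue by induction on $|\alpha|$, for all $p$ at once. We use repeatedly that, since $\nabla^2S\ge m$,
\begin{equation}\label{eq:duh}
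\dot Y=-\nabla^2S(X)Y+f\;,\quad Y(0)=0\qquad\Longrightarrow\qquad|Y(t)|\le\int_0^te^{-m(t-s)}|f(s)|\,ds\;.
\end{equation}

{\it Step 1: the Euclidean norm.} We have $\langle X,\nabla S(X)\rangle\ge m|X|^2$, $|J|\le n\sqrt N$ and $\hbar\dim_{\mathbb R}E=2N$. For an integer $p\ge1$, It\^o's formula and Young's inequality then give $\frac d{dt}\E|X|^{2p}\le-m\,\E|X|^{2p}+O(N^p)$. This proves the first bound for $\alpha=\emptyset$.

For $\alpha\ne\emptyset$, $Y_\alpha$ solves the equation in \eqref{eq:duh}. The source is $f=\xi_a$ if $\alpha=\{a\}$, and otherwise
\begin{equation}\label{eq:source}
f=-\sum_{\pi}\nabla^{|\pi|+1}S(X)\,[Y_\beta:\beta\in\pi]\;,
\end{equation}
where $\pi$ runs over the partitions of $\alpha$ with at least two blocks. By \eqref{eq:der}, H\"older's inequality and the induction hypothesis, $[\,|f|\,]_p\lesssim\sqrt N$. Minkowski's inequality in \eqref{eq:duh} gives the first bound. In particular
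\[
a_p:=\bigl[\,\|Y_\alpha\|\,\bigr]_p\lesssim\sqrt N
\]
is finite for every $N$.

{\it Step 2: the dependence on the noise.} The derivative $\cD_hX$ solves the equation in \eqref{eq:duh} with $f=\sqrt{2\hbar}\,h$. Hence $\|\cD X\|_{\op}\le\sqrt{\hbar/m}$ on every path.

For $\alpha\ne\emptyset$, $\cD_hY_\alpha$ solves the same equation with the source
\[
-\nabla^3S(X)[\cD_hX,Y_\alpha]+\cD_hf\;,
\]
where $f$ is the source of Step 1. Each term of $\cD_hf$ is a derivative of $\nabla S$ evaluated on one argument $\cD_hY_\beta$, possibly with $\beta=\emptyset$, and on other arguments $Y_{\beta'}$. All these sets are proper subsets of $\alpha$. In every term of the source we apply \eqref{eq:der} with the argument containing $\cD_h$ as $A_1$, and take the supremum over unit vectors $h$. By induction the terms of $\cD_hf$ are $\lesssim\sqrt\hbar$ in every $L^p$. The remaining term is $\lesssim\sqrt\hbar\,(1+\|X\|)^{\deg S}\|Y_\alpha\|$. H\"older's inequality and \eqref{eq:duh} give
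\begin{equation}\label{eq:step2}
\bigl[\,\|\cD Y_\alpha\|_{\op}\bigr]_{3p/2}\lesssim\sqrt\hbar\,(1+a_{2p})\;.
\end{equation}
By the bound on $\cD X$, this also holds for $\alpha=\emptyset$.

{\it Step 3: the operator norm.} Write $Y=Y_\alpha(t)$, and let $\rho=Y_IY_I^\dagger$ with $|I|\le D/2$. As $D\ge3$, we have $|I|\le D-2$. Lemma \ref{lem:sym} and Step 1 give $\|\E\rho\|_{\op}\lesssim1$.

We have $\cD\rho=L\circ\cD Y$, where $L(A)=A_IY_I^\dagger+Y_IA_I^\dagger$. Summing over the real orthonormal basis formed by the matrix units and their multiples by $\mathrm i$, we find $|L|_{\HS}^2\le8N^{|I|}|Y|^2$. Therefore
\[
|\cD\rho|_{\HS}\lesssim N^{(D-2)/2}\,|Y|\;\|\cD Y\|_{\op}\;.
\]
We bound $\|\rho-\E\rho\|_{\op}$ by the Euclidean norm of $\rho-\E\rho$, apply \eqref{eq:poinc}, and sum over $I$. By H\"older's inequality, Step 1 and \eqref{eq:step2},
\[
a_{2p}^2\lesssim1+N^{(D-2)/2}\,\bigl[\,|Y_\alpha|\,\bigr]_{3p}\,\bigl[\,\|\cD Y_\alpha\|_{\op}\bigr]_{3p/2}
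\lesssim1+N^{(D-1)/2}\sqrt\hbar\,(1+a_{2p})=2+a_{2p}\;.
\]
The left side is quadratic in the finite number $a_{2p}$ and the right side is linear. Hence $a_{2p}\lesssim1$, whatever the size of the constants. Inserting this in \eqref{eq:step2} completes the induction.
\end{proof}

\subsection{Proof of Theorem \ref{thm:convex}}

The measure $\mu_N$ is invariant and has finite moments, so it is trace invariant.

{\it The cumulants.} Take $n=2k-1$ and test tensors $\xi_1,\dots,\xi_{2k}$. The mixed finite difference of $X_t$ over the cube $[0,\delta]^n$ is the integral of $Y_{\{1,\dots,n\}}$ over this cube. By Lemma \ref{lem:key} its expectation has norm $\lesssim\delta^n\sqrt N$, uniformly in $t$. We let $t\to\infty$ using \eqref{eq:mean}, divide by $\delta^n$, and let $\delta\to0$. This gives
\[
\Bigl|\partial_{\epsilon_1}\cdots\partial_{\epsilon_n}\int T\,d\mu^J\Bigr|_{\epsilon=0}\lesssim\sqrt N\;.
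\]
The scalar product of this derivative with $\xi_{2k}$ is $\hbar^{-n}$ times a joint cumulant under $\mu_N$. Therefore
\begin{equation}\label{eq:test}
\bigl|\kappa\bigl(\langle\xi_1,T\rangle,\dots,\langle\xi_{2k},T\rangle\bigr)\bigr|\lesssim\hbar^{2k-1}N\;.
\end{equation}
By multilinearity the same bound holds for the complex linear forms
\[
L_{\vec s}=\sum_{i\in\mathbb Z_M}T_{(i,s^1)\dots(i,s^D)}=\langle\xi_{\vec s},T\rangle+\mathrm i\,\langle\mathrm i\,\xi_{\vec s},T\rangle
\]
and their conjugates.

Let $\cB=(\sigma_1,\dots,\sigma_D)$ have order $k$. To the white vertex $s$ we attach $L_{(s,\dots,s)}$, and to the black vertex $s$ we attach the conjugate of $L_{(\sigma_1^{-1}(s),\dots,\sigma_D^{-1}(s))}$. We compute the joint cumulant of these $2k$ forms from \eqref{eq:cum}. The second coordinates of the indices eliminate every graph other than $\cB$. The first coordinates must be constant on each connected component of $\cB$ and are otherwise free. The cumulant thus equals $M^{C(\cB)}\fK(\cB)$, and \eqref{eq:test} yields
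\[
|\fK(\cB)|\lesssim\hbar^{2k-1}N^{1-C(\cB)}\;,
\]
which is \eqref{eq:pub}.

{\it The large $N$ covariance.} Integration by parts gives $\E\langle T,\nabla S(T)\rangle=\hbar\dim_{\mathbb R}E=2N$. By convexity this implies $K_N\le2/m$. By homogeneity it also reads
\[
\sum_\cH k(\cH)\,t_\cH\,N^{-1}\E\,\Tr_\cH(T)=1\;.
\]
Along any subsequence on which $K_N$ tends to some $g$, Corollary \ref{cor:unif} applies. Then $N^{-1}\E\,\Tr_\cH$ tends to $g^{k(\cH)}$ if $\cH$ is melonic and to $0$ otherwise, so $g$ solves \eqref{eq:g}.

It remains to see that this solution is unique. If $G$ is Gaussian of covariance $1$, then
\[
\phi(r)=\lim_{N\to\infty}N^{-1}\E\,S(rG)=\sum_{\cH\ \mathrm{melonic}}t_\cH\,r^{2k(\cH)}
\]
is an even polynomial with $\phi''\ge m$. Hence $r\phi'(r)/2$ increases strictly from $0$ to $\infty$ on $[0,\infty)$. At $r=\sqrt g$ it is the left side of \eqref{eq:g}. So $K_N$ converges to the unique positive solution, and Corollary \ref{cor:unif} gives convergence in all moments. \qed

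\subsection{Positive potentials}

One might hope to replace convexity by positivity of the potential, at least for small coupling. This is not possible. Let $\rho_c=T_{\{c\}}T_{\{c\}}^\dagger$, and consider the Hermitian matrix $Q$ and the potential $V$ given by
\[
Q_{b\bar b}=\sum_{a,a',n^3,\dots,n^D}(\rho_1)_{aa'}\,T_{a'bn^3\dots n^D}\,\bar T_{a\bar bn^3\dots n^D}\;,\qquad V=\tr\,(Q-2\rho_2^2)^2\ge0\;.
\]
This $V$ is a combination of three connected melonic invariants of order four.

\begin{proposition}\label{prop:pos}
For every $\lambda>0$, the tensor with law \eqref{eq:gibbs} and $S=|T|^2+\lambda V$ does not converge in distribution to a Gaussian tensor.
\end{proposition}

\begin{proof}
Let $\gamma$ be the Gaussian law of covariance $1$. The measure $\mu_N$ minimizes
\[
\mathcal F(\nu)=N^{-D}\,\mathrm{Ent}(\nu|\gamma)+\lambda N^{-1}\nu(V)
\]
over the probability measures $\nu$, where $\mathrm{Ent}$ is the relative entropy.

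Fix $a>1$. Let $P$ be diagonal with $\lfloor N/a^2\rfloor$ entries equal to $a$ and the others equal to $1$, and let $\nu$ be Gaussian with covariance matrix $\hbar\,P\otimes1\otimes\dots\otimes1$. Set $p_j=\lim N^{-1}\tr P^j$. In Wick's formula, each cycle of length $j$ of $\sigma_1\eta^{-1}$ acquires a bounded factor $N^{-1}\tr P^j$. So each of the three invariants is dominated by its unique minimal pairing. This pairing joins the two tensors in each factor $\rho_c$ and the two remaining tensors in each $Q$. It gives $p_1$ for each $\rho_2$ and $p_2$ for each $Q$. Therefore
\[
\lim_{N\to\infty}\mathcal F(\nu)=a^{-2}(a-1-\ln a)+\lambda\,(p_2-2p_1^2)^2\;.
\]
As $a\to\infty$ we have $p_1\to1$ and $p_2\to2$, and the right side tends to zero. Hence $\mathcal F(\mu_N)\to0$.

Both terms of $\mathcal F$ are nonnegative, so both tend to zero. The Gaussian maximizes entropy at fixed variance, which gives $N^{-D}\mathrm{Ent}(\mu_N|\gamma)\ge K_N-1-\ln K_N$. Thus $K_N\to1$ and $N^{-1}\mu_N(V)\to0$. But a Gaussian limit of covariance $1$ would give $N^{-1}\mu_N(V)\to(1-2)^2=1$.
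\end{proof}

\appendix

\section{Optimality of the scaling of the cumulants}\label{sec:opt}

We first exhibit a family which crosses the threshold \eqref{eq:crit}. It consists of Gaussian tensors with a random covariance, a class studied in \cite{BL}. Let $G\in(\mathbb C^L)^{\otimes D}$ have independent complex Gaussian entries of variance $\hbar$. Let $A_1,\dots,A_D$ be independent $N\times L$ complex Gaussian matrices with entries of variance $1/L$, where $L=L(N)\to\infty$. Set $T=(A_1\otimes\dots\otimes A_D)G$. Wick's theorem, applied to $G$ and then to each $A_c$, gives
\[
\fM(\cB)=\hbar^k\sum_\eta L^{-d(\cB,\eta)}\;,\qquad y_N(\cB)=(N/L)^{\ell(\cB)}\bigl(R(\cB)+O(L^{-1})\bigr)\;.
\]
So $T$ converges in all moments to a Gaussian tensor if and only if $L/N\to\infty$. In contrast, \eqref{eq:pub} for a quartic melonic graph requires $L\gtrsim N^{D-1}$.

\begin{proposition}\label{prop:sat}
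There is an invariant law for which $z_N(\cB)$ has a finite nonzero limit for every graph $\cB$.
\end{proposition}

\begin{proof}
Take $L=N$, and multiply $T$ by an independent Bernoulli variable of transcendental mean $\theta$. Then $y_N\to\theta R$. By induction in \eqref{eq:yz}, $z_N(\cB)$ tends to a polynomial in $\theta$ with integer coefficients, no constant term, and linear term $R(\cB)\theta$. This limit is not zero.
\end{proof}

For most graphs, the condition \eqref{eq:crit} is moreover independent of all the others. Let $[\cB]$ be the set of graphs obtained from $\cB$ by relabeling the vertices and possibly exchanging black and white. We write $O(N^{-\infty})$ for a quantity smaller than every power of $1/N$.

\begin{proposition}\label{prop:indep}
Let $\cB$ be a graph of order $k$ with $\ell(\cB)>Dk/2$.
\begin{enumerate}
\item[(a)] There is an invariant law with $K_N\to1$ and $z_N\to1$ on $[\cB]$, for which $\fK(\cB')=O(N^{-\infty})$ for every other graph $\cB'\ne\cB^{(2)}$.
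\item[(b)] There is an invariant law for which $x_N(\cB')\to R(\cB')+\mathbf 1_{[\cB]}(\cB')$ for every graph $\cB'$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $u=u_N$ be a real function on the graphs of order $k$, constant on the classes $[\cB']$, with $u=O(N^{-a})$ for some $a>Dk/2$. Set
\[
q=\frac{\hbar^{-k}}{(k!)^2}\sum_{\cB'\in S_k^D}u(\cB')\Tr_{\cB'}\;,\qquad f_n=\sum_{j=1}^n\frac{:\!q^j\!:}{j!}\;,
\]
where the Wick ordering refers to the Gaussian law $\gamma$ of covariance $1$. These are real invariant polynomials. A shift of the integration variable gives
\begin{equation}\label{eq:gen}
\int(1+f_n)\,e^{\bar J\cdot T+J\cdot\bar T}\,d\gamma=e^{\hbar|J|^2}\sum_{j=0}^n\frac{q(\hbar J)^j}{j!}\;.
\end{equation}
Thus the signed measure $(1+f_n)\gamma$ has mass one. Up to order $kn$, its cumulants are $\fK=\hbar$ on the dipole, $\fK=\hbar^ku$ at order $k$, and zero otherwise.

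A Wick ordered invariant of order $j$ has $L^2(\gamma)$ norm at most $j!\,\hbar^jN^{Dj/2}$. Hence $\|f_n\|_2=O(N^{Dk/2-a})$ for fixed $n$. By hypercontractivity \cite[Chapter 5]{Jan}, all $L^p$ norms of a polynomial of fixed degree are comparable, independently of the dimension. The negative part of $1+f_n$ is at most $|f_n|^p$ for every $p\ge1$, so its $L^2$ norm is $O(N^{-\infty})$. Let $\nu_n$ be the probability measure proportional to $(1+f_n)_+\gamma$. It is invariant, and each of its moments and cumulants differs from that of $(1+f_n)\gamma$ by $O(N^{-\infty})$.

(a) Take $u=N^{-\ell(\cB)}\mathbf 1_{[\cB]}$ and the law $\nu_{n(N)}$. Here $n(N)\to\infty$ so slowly that the errors on the cumulants of order at most $n(N)$ stay below $N^{-n(N)}$.

(b) Let $v=A^{-1}\mathbf 1_{[\cB]}$, with $A$ as in section \ref{sec:tens}. It is constant on classes and, by triangularity, supported on graphs with $\ell\ge\ell(\cB)$. Put $\theta=1/\ln N$ and $u=\theta^{-k-1}N^{-\ell}v$, and let $T'$ have law $\nu_1$. Let $y^1$ be the value of $y_N$ for $\gamma$. By \eqref{eq:gen} and Lemma \ref{lem:ell}(ii), up to $O(N^{-\infty})$ the function $y_N-y^1$ for $T'$ vanishes at orders below $k$, equals $\theta^{-k-1}v$ at order $k$, and is $O(\theta^{-k-1})$ at higher orders.

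Let $T=\sqrt\theta\,T'$ with probability $\theta$, and let $T$ have law $\gamma$ otherwise. At order $j$ the contribution of $T'$ is multiplied by $\theta^{j+1}$. So for $T$, the function $y_N$ tends to $y^1+v$ at order $k$ and to $y^1$ at all other orders. Equation \eqref{eq:xy} concludes the proof.
\end{proof}

Almost all graphs of large order satisfy the hypothesis, by the first moment argument of \cite{GJS}. For a uniform $\sigma\in S_k$ one has $\E\,k^{k-|\sigma|}=\binom{2k-1}{k}\le4^k$. Summing over pairings, a uniform graph satisfies $\E\,k^{Dk-\ell(\cB)}\le k!\,4^{Dk}$. By Markov's inequality, all but a fraction $k!/k^k$ of the graphs of order $k$ have
\[
\ell(\cB)\ge(D-1)k-\frac{Dk\ln4}{\ln k}\;,
\]
which exceeds $Dk/2$ for large $k$. This has two consequences.

First, let $\ell_k$ be the maximum of $\ell$ at order $k$. Among bounds which depend only on the order, $\fK=o(N^{-(D-1)k-\ell_k})$ is sufficient for convergence in all moments. By Proposition \ref{prop:indep}(a), $o$ cannot be replaced by $O$ at any single large order.

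Second, every graph of order $k\ge2$ is within distance $D$ of a graph with a dipole component. By Lemma \ref{lem:ell}(i), there are therefore disconnected graphs with $\ell(\cB)>Dk/2$. For such a graph, Proposition \ref{prop:indep}(b) gives a tensor which converges in distribution to a Gaussian tensor but not in all moments. The proviso in Theorem \ref{thm:main}(c) cannot be removed.

\end{document}
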